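\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\eps}{\varepsilon}

\title{Counting Simplices with Given Ridge Volumes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An $n$-simplex has as many ridges (faces of codimension two) as edges. We prove that generic ridge volumes are shared by $(1-o(1))(n-2)2^{\binom{n+1}{2}-1}$ complex simplices. To do so, we rewrite the problem as a system of quadrics, degenerate the data, and index the solution branches by symmetric sign matrices. Almost all such matrices are invertible, and this makes the B\'ezout bound of the quadrics asymptotically sharp. The same count, halved for even $n$, is the algebraic degree of the squared volume over the squared ridge volumes. We also construct $2^{\binom n2-3}$ Euclidean simplices with equal ridge volumes and pairwise different volumes, which is optimal for generic data up to a factor $2^{n+2}$.
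\end{abstract}

\section{Introduction}

A simplex in $\R^n$ is determined by the lengths of its $E=\binom{n+1}{2}$ edges. Opposite each edge lies a face of dimension $n-2$, called a \emph{ridge}, so the ridge volumes form a second list of $E$ measurements. Smith \cite{Smith} asked whether this list also determines the simplex, and Connelly asked whether it at least determines the volume (see \cite{MR}). For $n=4$ this is the problem of recovering lengths from areas in Regge calculus \cite{AB}.

Both answers are negative. Mohar and Rivin \cite{MR} gave two simplices with equal ridge volumes and different volumes for every $n\ge4$, extending an example of Tuckey for $n=4$. They also proved that the ridge volumes are algebraically independent, so the ambiguity is generically finite. The problem we address is to find its size.

Let $N_n$ be the number of complex vectors of squared edge lengths having given generic squared ridge volumes. Let $R_n$ be the largest number of Euclidean solutions that occurs for generic real data. Gaifullin \cite{Gaifullin} proved that $N_4=64$, that $R_4\le32$, and that the squared volume of a $4$-simplex has degree $32$ over its squared triangle areas. Asante and Brysiewicz \cite{AB} solved three million random instances with $n=4$, and saw at most five Euclidean solutions in any of them. For $n\ge5$, the only earlier bounds we know are the lower bound $2$ and the B\'ezout bound $(n-2)^E$. We determine $N_n$ asymptotically.

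\begin{theorem}\label{thm:complex}
There is a constant $c>0$ such that, for all sufficiently large $n$,
\[
1-e^{-n^c}\ \le\ \frac{N_n}{(n-2)\,2^{\binom{n+1}{2}-1}}\ \le\ 1-\frac12\Bigl(\frac34\Bigr)^{n-1}.
\]
\end{theorem}

The volume is as ambiguous as the symmetries of the equations allow, and much of the ambiguity occurs among Euclidean simplices.

\begin{theorem}\label{thm:volume}
For every $n\ge4$, the squared volume of an $n$-simplex has degree $N_n/\gcd(n,2)$ over the field generated by the squared ridge volumes.
\end{theorem}

\begin{theorem}\label{thm:real}
For every $n\ge4$ we have $2^{\binom n2-3}\le R_n<2^{\binom{n+1}{2}-1}$. On a nonempty open set of data, the lower bound is realized by simplices of pairwise different volumes.
\end{theorem}

Our first step is a change of unknowns. We replace the edge lengths by a rescaled Gram matrix of the facet normals. This lowers the degree of each equation from $n-2$ to $2$, and lowers the bound on $N_n$ from $(n-2)^E$ to $(n-2)2^{E-1}$.

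The new bound is never attained, and for $n=4$ it is too large by a factor of $16$. To show that it becomes sharp, we let most of the ridge volumes tend to zero and sort the solution branches by which facet normals survive in the limit. For a suitable $t$ there are $2^{n+1-t}$ classes, and almost all of them contain nearly $2^{E-(n+1-t)}$ branches. A class can fall short when certain symmetric matrices of signs are singular. A theorem of Vershynin \cite{Vershynin} shows that this is rare.

\subsection{Discussion}
Our counts are asymptotic: we do not obtain the exact value of $N_n$ for $n\ge5$, or of $R_n$ for $n\ge4$. They concern generic data, and say nothing about the question in \cite{MR} of finiteness for all data. No proof relies on machine computation.

Describing a simplex by the Gram matrix of its normals is classical \cite{Fiedler}. Counting branches by rescaling and solving a limit system is the method of \cite{HS}. Brysiewicz \cite[Section 5]{Alt} develops it for non-generic systems, and bounds a root count from above by subtracting the solutions lost at the boundary. Section~\ref{sec:branches} uses arguments of both kinds.

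\subsection{Outline of paper}
Section~\ref{sec:laplacians} turns the problem into a system of quadrics. Section~\ref{sec:branches} proves the upper bound and a lemma for lifting solutions from a degeneration. Section~\ref{sec:census} counts the complex and the Euclidean branches. Section~\ref{sec:volume} shows that the volume separates the solutions, and ends with the proofs of the three theorems. One calculation is left to the appendix.

\section{From simplices to Laplacians and back}\label{sec:laplacians}

\subsection{Simplices and ridges}
Throughout, $n\ge3$ and $m=n+1$. A simplex with labeled vertices $p_1,\dots,p_m$ has the Gram matrix
\[
G=\bigl(\langle p_i-p_m,\,p_j-p_m\rangle\bigr)_{i,j=1}^n,
\]
whose entries are related to the squared edge lengths by an invertible linear map. We therefore call any complex symmetric $n\times n$ matrix $G$ a \emph{complex simplex}. It is \emph{Euclidean} if it is real and positive definite.

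Let $F_{ij}$ be the ridge omitting $p_i$ and $p_j$. We normalize the squared volumes as
\[
A_{ij}(G)=\bigl((n-2)!\operatorname{vol}F_{ij}\bigr)^2,\qquad W(G)=(n!\operatorname{vol})^2=\det G .
\]
These are polynomials in $G$. The map $G\mapsto A(G)\in\C^E$ is dominant \cite{MR}, and $N_n$ is the size of its generic fiber.

For a finite set $I$, let $\cL_I$ be the space of complex symmetric $I\times I$ matrices with zero row sums. We call them \emph{Laplacians}, and write $\cL$ when $I=\{1,\dots,m\}$. A matrix $M\in\cL$ is determined by its upper left $n\times n$ block $M'$, so $\dim\cL=E$. Put $\delta(M)=\det M'$.

\begin{lemma}\label{lem:jacobi}
Suppose $\det G\ne0$, and let $L\in\cL$ have $L'=G^{-1}$. Then for all $i\ne j$,
\[
A_{ij}(G)=\det G\cdot(L_{ii}L_{jj}-L_{ij}^2).
\]
\end{lemma}

\begin{proof}
For $i,j\le n$, the left side is the minor of $G$ omitting rows and columns $i,j$, and the claim is Jacobi's identity for complementary minors. If $G$ is Euclidean, then $L$ is the Gram matrix of the gradients of the barycentric coordinates. Thus neither $L$ nor $\det G$ depends on which vertex is the origin, and the formula holds for all pairs. It extends to complex $G$ by Zariski density.
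\end{proof}

\subsection{A quadratic formulation}
Write $x_i=M_{ii}$, and $w_{ij}=M_{ij}$ for $i\ne j$. Define
\[
\alpha:\cL\to\C^E,\qquad \alpha_{ij}(M)=x_ix_j-w_{ij}^2 .
\]
The same formula defines a map $\alpha_I$ on $\cL_I$. Let $D_m$ be the number of solutions of $\alpha(M)=A$ for generic $A$. They come in pairs $\pm M$.

\begin{proposition}\label{prop:dictionary}
The rule $M'=vG^{-1}$ defines an isomorphism
\[
\{(G,v): v^2=\det G\ne0\}\ \cong\ \{(M,v): v^{n-2}=\delta(M)\ne0\}
\]
under which $A(G)=\alpha(M)$ and $W=v^2$. Consequently
\[
2N_n=(n-2)D_m .
\]
Taking $v>0$ gives a bijection between Euclidean simplices and real Laplacians with $M'$ positive definite.
\end{proposition}

\begin{proof}
If $v^2=\det G$, then $\det(vG^{-1})=v^{n-2}$. Conversely, if $v^{n-2}=\delta(M)$, then $G=v(M')^{-1}$ has determinant $v^2$. Lemma~\ref{lem:jacobi} gives $A(G)=\alpha(M)$. The hypersurfaces $\det G=0$ and $\delta=0$ have dimension $E-1$, so they miss the generic fibers. Counting both sides over a generic $A$ gives the formula. The last assertion holds because inversion preserves positive definiteness.
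\end{proof}

\begin{example}\label{ex:small}
The ridges of a tetrahedron are its edges, so $G\mapsto A(G)$ is a linear isomorphism for $n=3$. Hence $D_4=2$, and for $m=4$ the map $\alpha$ is a local isomorphism wherever $\delta\neq0$. Gaifullin's theorem says that $D_5=64$.
\end{example}

\section{Losing and lifting solutions}\label{sec:branches}

We use \emph{conservation of multiplicity}: under a small holomorphic perturbation of a square system, an isolated solution of multiplicity $\mu$ splits into nearby isolated solutions of total multiplicity $\mu$. Perturbing $A$ to a generic value shows that every fiber of $\alpha$ has at most $D_m$ isolated points, counted with multiplicity.

\subsection{Solutions lost at infinity}

\begin{proposition}\label{prop:upper}
We have $D_m\le 2^E\bigl(1-\frac12(\frac34)^{m-2}\bigr)$.
\end{proposition}

\begin{proof}
Put $r=m-2$, and let $j,k$ range over $\{3,\dots,m\}$. As coordinates on $\cL$ take $x_1$, the entries $u_j=w_{1j}$, and the entries $M_{jk}$ with $j\le k$. Set $u=\sum_ju_j$, $\sigma_j=\sum_kM_{jk}$ and $\sigma=\sum_j\sigma_j$. The row sums give
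\[
w_{2j}=-u_j-\sigma_j,\qquad w_{12}=-x_1-u,\qquad x_2=x_1+2u+\sigma,
\]
and therefore
\begin{align*}
\alpha_{12}&=x_1\sigma-u^2, & \alpha_{1j}&=x_1x_j-u_j^2,\\
\alpha_{2j}-\alpha_{1j}&=(2u+\sigma)x_j-2u_j\sigma_j-\sigma_j^2, & \alpha_{jk}&=x_jx_k-w_{jk}^2 .
\end{align*}
Homogenize the system $\alpha(M)=A$ with a variable $z$. Give $x_1$ weight $0$, each $u_j$ weight $1$, and $z$ and each $M_{jk}$ weight $2$. The monomials in the four groups of equations then have weight at least $2,2,3,4$, respectively.

Consider a generic system of $E$ quadrics in $\mathbb P^E$ subject only to these weight conditions. The linear systems involved have no base points outside the subspace where $z$ and all $M_{jk}$ vanish, so there are finitely many solutions outside it. On that subspace the system consists of $r+1$ generic quadrics in the $r$ variables $u_j$. Its only solution there is the coordinate point $P$ of $x_1$. By B\'ezout's theorem, the multiplicities of all solutions add up to $2^E$.

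Set $x_1=1$, and replace each of the $\binom{r+1}2+1$ variables of weight two by the square of a new variable. This multiplies the multiplicity at $P$ by $2^{\binom{r+1}2+1}$ and turns weights into degrees. An intersection multiplicity is at least the product of the orders of vanishing \cite[Corollary 12.4]{Fulton}. So the multiplicity at $P$ is at least
\[
\frac{2^{r+1}\,3^r\,4^{\binom r2}}{2^{\binom{r+1}2+1}}=3^r\,2^{\binom r2}=2^E\cdot\frac12\Bigl(\frac34\Bigr)^r .
\]
Choose the generic system close to ours. The $D_m$ simple solutions of our system then persist and stay away from $P$, which gives the bound.
\end{proof}

\subsection{Lifting from a smaller simplex}
Let $\{1,\dots,m\}=I\sqcup J$ with $|I|=k\geq 1$ and $|J|=l$. We regard $\cL_I$ as a subspace of $\cL$ by adding zero rows and columns. Suppose $M^0\in\cL_I$ has nonzero diagonal entries $x_i=y_i^2$ for $i\in I$. Define
\[
\rho(M^0)=2^{-k}\,\#\Bigl\{s\in\{\pm1\}^I:\ \sum_is_iy_i=0\Bigr\}.
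\]
This is at most $1/2$ and does not depend on the choice of the square roots $y_i$.

\begin{lemma}[Lifting]\label{lem:lift}
Let $A^0\in\C^E$ vanish on all pairs meeting $J$. Let $M^0\in\cL_I$ be an isolated solution of $\alpha_I(M)=A^0|_I$ whose diagonal entries are nonzero. For generic $a\in\C^E$ and small $\eps\ne0$, the system
\[
\alpha(M)=A^0+\eps^2a
\]
has isolated solutions of total multiplicity at least
\[
2^{\binom l2+(k-1)l}\bigl(1-2\rho(M^0)\bigr)^l
\]
which tend to $M^0$ as $\eps\to0$.
\end{lemma}

\begin{proof}
Treat the diagonal entries as unknowns and the row sums as equations. For $i,i'\in I$ and $j,j'\in J$, substitute
\[
w_{ij}=\eps\omega_{ij},\qquad w_{jj'}=\eps\omega_{jj'},\qquad x_j=\eps^2\xi_j .
\]
After dividing by powers of $\eps$, the system becomes
\begin{align}
x_ix_{i'}-w_{ii'}^2&=A^0_{ii'}+\eps^2a_{ii'}, & x_i+\sum_{i'\ne i}w_{ii'}+\eps\sum_j\omega_{ij}&=0,\label{eq:I}\\
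\eps^2\xi_j\xi_{j'}-\omega_{jj'}^2&=a_{jj'},\label{eq:JJ}\\
x_i\xi_j-\omega_{ij}^2&=a_{ij}, & \eps\xi_j+\sum_i\omega_{ij}+\sum_{j'\ne j}\omega_{jj'}&=0.\label{eq:IJ}
\end{align}
For $\eps\neq0$ it is equivalent to the original system, with the same multiplicities.

Now set $\eps=0$. Then $M^0$ is an isolated solution of \eqref{eq:I}, and \eqref{eq:JJ} has $2^{\binom l2}$ solutions. Fix $M^0$ and one of these. The equations \eqref{eq:IJ} split into $l$ independent systems, one for each $j$. Dropping the index $j$, each has the form
\begin{equation}\label{eq:one}
\omega_i^2=x_i\xi-a_i\quad(i\in I),\qquad \gamma+\sum_i\omega_i=0,
\end{equation}
where $\gamma$ is a constant.

The first $k$ equations define a free $\C[\xi]$-algebra of rank $2^k$. Multiplication by $\gamma+\sum_i\omega_i$ on this algebra has determinant
\[
f(\xi)=\prod_{s\in\{\pm1\}^I}\Bigl(\gamma+\sum_is_i\sqrt{x_i\xi-a_i}\Bigr)\in\C[\xi].
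\]
If $f\ne0$, the cokernel has dimension $\deg f$, so \eqref{eq:one} has $\deg f$ solutions with multiplicity. As $\xi\to\infty$, the factor indexed by $s$ is
\[
\Bigl(\sum_is_iy_i\Bigr)\xi^{1/2}+\gamma-\frac12\Bigl(\sum_i\frac{s_ia_i}{y_i}\Bigr)\xi^{-1/2}+O(\xi^{-3/2}).
\]
For generic $a$, the coefficient of $\xi^{-1/2}$ is nonzero for every $s$. So the factor has degree $1/2$ when $\sum s_iy_i\ne0$, and degree at least $-1/2$ otherwise. Hence $f\neq0$ and
\[
\deg f\ge2^{k-1}\bigl(1-2\rho(M^0)\bigr).
\]

The solutions found are isolated in the full system at $\eps=0$. The local algebra at each one surjects onto the tensor product of the $l$ local algebras of \eqref{eq:one}. Their total multiplicity is therefore at least the stated number, and conservation of multiplicity completes the proof.
\end{proof}

\section{A census of the branches}\label{sec:census}

\subsection{Sign patterns}
Fix an odd integer $t$ with $3\le t\le m/3$. Let $T=\{1,\dots,t\}$, and let $\Gamma$ be the edge set of a cycle through $T$. We choose $A^0$ to be generic on $\Gamma$ and zero on all other pairs.

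Consider a set $I=T\sqcup B$ of size $k$ with $|B|\ge m/4$. Off the cycle, the equations $\alpha_I(M)=A^0|_I$ say that $w_{ij}=\pm y_iy_j$. To record these signs, define a \emph{pattern} to be a symmetric $I\times I$ matrix $S$ with $1$ on the diagonal, $0$ on the pairs in $\Gamma$, and $\pm1$ elsewhere. There are $2^{\binom k2-t}$ patterns. A \emph{completion} of $S$ is a symmetric matrix obtained by replacing the zeros with signs. Put
\[
K_S=\{y\in\C^I:\ (Sy)_i=0\text{ for all }i\in B\}.
\]
We call $S$ \emph{good} if the following hold.
\begin{enumerate}
\item[(G1)] For every completion and every $U\subseteq T$, the principal submatrix on $B\cup U$ is invertible.
\item[(G2)] No coordinate $y_i$ with $i\in B$ vanishes identically on $K_S$.
\end{enumerate}
Taking $U=\emptyset$ in (G1) shows that the $y_i$ with $i\in T$ are coordinates on $K_S$.

For $y\in K_S$ we define a Laplacian $M(S,y)\in\cL_I$. Set $x_i=y_i^2$, and $w_{ij}=S_{ij}y_iy_j$ off $\Gamma$. The rows indexed by $B$ then sum to zero. The remaining rows sum to zero precisely when
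\[
\sum_{j:\,ij\in\Gamma}w_{ij}=-y_i(Sy)_i\qquad(i\in T).
\]
The incidence matrix of an odd cycle is invertible. So these equations determine the entries on $\Gamma$ uniquely, as quadratic forms in $y$.

\begin{lemma}\label{lem:good}
If $S$ is good, there are $4^t$ vectors $y\in K_S$ with $\alpha_I(M(S,y))=A^0|_I$. For each of them, $M(S,y)$ is an isolated solution, its diagonal entries are nonzero, and $\rho(M(S,y))\le2^{-t}$.
\end{lemma}

\begin{proof}
The equations off $\Gamma$ hold identically. The functions $\alpha_{ij}(M(S,y))$ with $ij\in\Gamma$ are $t$ quartic forms on $K_S\cong\C^t$. Suppose they have a common zero $y\ne0$. Then $w_{ij}=\pm y_iy_j$ on $\Gamma$ as well. These signs give a completion $\widetilde S$ with $(\widetilde Sy)_i=0$ for $i\in B$, and $y_i(\widetilde Sy)_i=0$ for $i\in T$. With $U=\{i\in T:y_i\ne0\}$, the vector $y$ lies in the kernel of the principal submatrix on $B\cup U$. This contradicts (G1).

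The quartics therefore define a finite map $K_S\to\C^\Gamma$ of degree $4^t$. Its generic fiber has $4^t$ points and avoids any prescribed finite set of hyperplanes in $K_S$. By (G2), all coordinates of these points are nonzero. Likewise, they satisfy $\sum s_iy_i=0$ only for sign vectors $s\in K_S^\perp$. The space $K_S^\perp$ projects injectively onto some $k-t$ coordinates, so it contains at most $2^{k-t}$ sign vectors (an observation of Odlyzko \cite{Odlyzko}). Thus $\rho\le2^{-t}$.

Finally, a solution close to $M(S,y)$ has $x_i=\widetilde y_i^{\,2}$ with $\widetilde y$ close to $y$. The equations off $\Gamma$ force $w_{ij}=S_{ij}\widetilde y_i\widetilde y_j$. The row sums then show that $\widetilde y\in K_S$ and that the solution is $M(S,\widetilde y)$. Since the fiber is finite, $\widetilde y=y$.
\end{proof}

Let $\pi_h$ be the probability that a symmetric $h\times h$ matrix, with unit diagonal and independent uniform signs above the diagonal, is singular. Put $q=\max\{\pi_h: m/4\le h\le m\}$.

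\begin{lemma}\label{lem:most}
The proportion of patterns that are not good is at most $4^tq+m2^{-t}$.
\end{lemma}

\begin{proof}
A uniformly random completion of a uniformly random pattern has independent uniform signs above the diagonal. For fixed $U$, its principal submatrix on $B\cup U$ is singular with probability at most $q$. Each pattern has $2^t$ completions and there are $2^t$ sets $U$. So (G1) fails with probability at most $4^tq$.

Now condition on an invertible $B\times B$ block $S_B$, and let $X$ be the $B\times T$ block. On $K_S$ we have $y_B=-S_B^{-1}Xy_T$. The coordinate $y_i$ vanishes identically only if row $i$ of $S_B^{-1}$ is orthogonal to all $t$ columns of $X$. These columns are independent, and a uniform sign vector is orthogonal to a fixed nonzero vector with probability at most $1/2$. Summing over $i$ gives the term $m2^{-t}$.
\end{proof}

\subsection{The total count}

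\begin{proposition}\label{prop:lower}
For every odd $t$ with $3\le t\le m/3$,
\[
D_m\ \ge\ 2^E\bigl(1-4^tq-3m2^{-t}-e^{-m/72}\bigr).
\]
\end{proposition}

\begin{proof}
We may assume the right side is positive. Choose $A^0$, and then $a$, generic enough for all of the finitely many applications of Lemmas~\ref{lem:good} and~\ref{lem:lift}.

Fix $I=T\sqcup B$ with $|B|\ge m/4$. A solution $M(S,y)$ determines each $y_i$ up to sign, and together with $y$ it determines $S$. So it arises from at most $2^k$ pairs $(S,y)$. By Lemmas~\ref{lem:good} and~\ref{lem:most}, the good patterns supply at least
\[
(1-4^tq-m2^{-t})\cdot2^{\binom k2-t}\cdot4^t\cdot2^{-k}
\]
distinct matrices. By Lemma~\ref{lem:lift}, each is the limit of at least $2^{\binom l2+(k-1)l}(1-2m2^{-t})$ solutions, counted with multiplicity. Since $\binom k2+kl+\binom l2=E$ and $k+l=m$, the set $I$ contributes at least
\[
2^{E-(m-t)}\bigl(1-4^tq-3m2^{-t}\bigr).
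\]

Different sets $I$ give different limits, because $I$ is the support of the diagonal of the limit. There are $2^{m-t}$ subsets $B$ of $\{t+1,\dots,m\}$, and their average size is at least $m/3$. By Hoeffding's inequality, the proportion with $|B|<m/4$ is at most $e^{-m/72}$. Adding the contributions of the other subsets proves the claim.
\end{proof}

We control $q$ by the following special case of \cite[Theorem 1.2]{Vershynin}. That theorem applies to real symmetric matrices with i.i.d.\ centered subgaussian entries of unit variance above the diagonal, and it allows a fixed bounded diagonal.

\begin{proposition}[Vershynin]\label{prop:vershynin}
There is a constant $0<c_0<1$ such that $\pi_h\le2e^{-h^{c_0}}$ for all sufficiently large $h$.
\end{proposition}

\begin{remark}
An exponential bound on $\pi_h$ would allow $t$ to be proportional to $m$. The relative error in Theorem~\ref{thm:complex} would then be $e^{-\Theta(n)}$. Such a bound is proved in \cite{CJMS} for matrices with random diagonal; for fixed diagonals see the recent preprint \cite{LYY}. We use neither result.
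\end{remark}

\subsection{Euclidean branches}
A second degeneration produces branches that are real and positive definite.

\begin{proposition}\label{prop:euclidean}
Let $n\ge4$. For all $A$ in some nonempty open subset of $\R^E$, there are at least $2^{\binom n2-3}$ Euclidean simplices $G$ with $A(G)=A$.
\end{proposition}

\begin{proof}
Let $I=\{1,2,3,4\}$, let $J=\{5,\dots,m\}$, and take
\[
M^0=\begin{pmatrix}5&-2&-2&-1\\-2&5&-2&-1\\-2&-2&5&-1\\-1&-1&-1&3\end{pmatrix}\in\cL_I .
\]
Its upper left $3\times3$ block has eigenvalues $1,7,7$. By Example~\ref{ex:small}, $\alpha_I$ is a local isomorphism at $M^0$. For small $\eta>0$, set $(a_1,a_2,a_3,a_4)=(5,5,5,3-\eta^2)$. For $i,i'\in I$ and $j,j'\in J$, prescribe
\[
A_{ii'}=\alpha_{ii'}(M^0),\qquad A_{ij}=\eps^2a_i,\qquad A_{jj'}=\eps^4 .
\]
Substitute $w_{ij}=\eps\omega_{ij}$, $w_{jj'}=\eps^2\omega_{jj'}$ and $x_j=\eps^2\xi_j$, and divide by powers of $\eps$ as before. At $\eps=0$, the equations on $I$ have the simple solution $M^0$, and the others read
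\[
\omega_{ij}^2=x_i\xi_j-a_i,\qquad \sum_{i=1}^4\omega_{ij}=0,\qquad \omega_{jj'}^2=\xi_j\xi_{j'}-1 .
\]

For each $j$ separately, choose $s\in\{\pm1\}^3$. Put $\kappa=s_1+s_2+s_3$ and $\tau=1/(5\kappa^2-3)$, which is positive because $\kappa$ is odd. Then
\[
\xi_j=1+\eta^2\tau,\qquad (\omega_{1j},\omega_{2j},\omega_{3j},\omega_{4j})=\eta\sqrt{5\tau}\,(s_1,s_2,s_3,-\kappa)
\]
solves the five equations in these five unknowns. The solution is simple, since all $\omega_{ij}$ are nonzero and
\[
\sum_i\frac{x_i}{\omega_{ij}}=\frac{5\kappa-3/\kappa}{\eta\sqrt{5\tau}}\ne0 .
\]
Since every $\xi_j>1$, each $\omega_{jj'}$ then has two simple real values, both $O(\eta)$. The Jacobian of the full limit system is block triangular. With $l=n-3$, we have therefore found
\[
8^l\,2^{\binom l2}=2^{\binom n2-3}
\]
simple real solutions. By the implicit function theorem they persist for small real $\eps\ne0$.

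In any of the resulting matrices $M$, delete row and column $4$, and divide the rows and columns in $J$ by $\eps$. As $\eps\to0$ and then $\eta\to0$, the result tends to the direct sum of the $3\times3$ block of $M^0$ and an identity matrix. So it is positive definite once $\eta$, and then $\eps$, are small. Since $M$ has zero row sums, it is then positive semidefinite with kernel spanned by $(1,\dots,1)$. Hence $M'$ is positive definite.

Simple real solutions with this property persist under small real changes of $A$. Proposition~\ref{prop:dictionary} converts them into distinct Euclidean simplices.
\end{proof}

\section{Separating solutions by volume}\label{sec:volume}

For $\lambda\in\C^E$, consider the quadratic form $Q_\lambda=\sum_{i<j}\lambda_{ij}\alpha_{ij}$ on $\cL$. Its differential at $M$ is $\lambda\circ d\alpha_M$, so
\begin{equation}\label{eq:kernel}
\lambda\text{ annihilates the image of }d\alpha_M\quad\Longleftrightarrow\quad M\in\ker Q_\lambda .
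\end{equation}
We say that $\alpha$ has a \emph{fold} at $M$ if it takes the form $(z_1,\dots,z_E)\mapsto(z_1,\dots,z_{E-1},z_E^2)$ in suitable local holomorphic coordinates. The next lemma describes the point where the two simplices of Mohar and Rivin coincide. It is proved in the appendix.

\begin{lemma}\label{lem:fold}
For $m\ge5$, there are $M_*\in\cL$ and $\lambda\in\C^E$ such that
\begin{enumerate}
\item[(a)] $\alpha(M_*)\ne0$ and $\ker Q_\lambda=\C M_*$;
\item[(b)] $\alpha$ has a fold at $M_*$;
\item[(c)] the differential of $\delta^2$ at $M_*$ is nonzero on $\ker d\alpha_{M_*}$.
\end{enumerate}
\end{lemma}

\begin{proposition}\label{prop:separate}
For $m\ge5$ and generic $A$, the function $\delta^2$ takes $D_m/2$ distinct values on $\alpha^{-1}(A)$.
\end{proposition}

\begin{proof}
Let $H\subset\C^E$ be a small piece of the smooth hypersurface of critical values of the fold at $M_*$. For $A\in H$, let $M_A$ be the nearby critical point over $A$, and let $\lambda_A$ be a conormal vector to $H$ at $A$. By \eqref{eq:kernel} and semicontinuity of rank, we may shrink $H$ so that (a)--(c) hold for every pair $(M_A,\lambda_A)$.

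\emph{Step 1: over some point of $H$, no solution escapes to infinity.} Let $\Sigma$ be the closed set of all limits of sequences $\alpha(M_\nu)$ with $\|M_\nu\|\to\infty$. The map $\alpha$ is finite over a dense Zariski open set, so the Zariski closure $Z$ of $\Sigma$ is a proper subvariety.

Suppose that $H\subseteq\Sigma$. Choose $A\in H$ that is a smooth point of $Z$, so that $Z=H$ near $A$. Take a sequence as above with $\alpha(M_\nu)\to A$ and $M_\nu/\|M_\nu\|\to P$. Then $P\ne0$ and $\alpha(P)=0$. Because $\alpha$ is quadratic, every $N\in\cL$ satisfies
\[
\alpha\bigl(M_\nu+N/\|M_\nu\|\bigr)\longrightarrow A+d\alpha_P(N).
\]
Thus the affine space $A+\operatorname{im}d\alpha_P$ lies in $Z$, and $\lambda_A$ annihilates $\operatorname{im}d\alpha_P$. By \eqref{eq:kernel} and (a), $P$ is a nonzero multiple of $M_A$. This contradicts $\alpha(P)=0$. So $H\setminus\Sigma$ is a nonempty open subset of $H$.

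\emph{Step 2: the monodromy around $H$ is a transposition.} Choose a general $A\in H\setminus\Sigma$. By generic smoothness, the image of $d\alpha_M$ contains $T_AH$ at every point $M$ over $A$. If $M$ is critical, the image equals $T_AH$. Then \eqref{eq:kernel} and (a) give $M\in\C M_A$, so $M=\pm M_A$.

The map $\alpha$ is proper over a neighborhood of $A$, and it is unramified at all other points of this fiber. Let $M^+$ and $M^-$ be the two local branches of $\alpha^{-1}$ that meet at $M_A$. A small loop around $H$ exchanges $\pm M^+$ with $\pm M^-$ and fixes every other branch. By (c), the functions $\delta^2(M^+)$ and $\delta^2(M^-)$ are different.

\emph{Step 3: separation.} Suppose two branches $M_1\ne\pm M_2$ satisfy $\delta^2(M_1)=\delta^2(M_2)$ identically. Since $\cL$ is irreducible, monodromy is transitive, and we may continue this identity until $M_1=M^+$. Then $M_2\neq\pm M^+$, and $M_2\ne\pm M^-$ by Step~2. So the loop fixes $M_2$. Continuing the identity around the loop gives
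\[
\delta^2(M^-)=\delta^2(M_2)=\delta^2(M^+),
\]
a contradiction. Since $\delta^2(-M)=\delta^2(M)$, the proposition follows.
\end{proof}

We can now prove the results stated in the introduction.

\begin{proof}[Proof of Theorem~\ref{thm:complex}]
By Proposition~\ref{prop:dictionary}, the ratio in the theorem is $D_m/2^E$. Proposition~\ref{prop:upper} gives the upper bound. For the lower bound, let $t$ be an odd integer within $1$ of $m^{c_0/2}$. Proposition~\ref{prop:vershynin} gives $q\le2e^{-(m/4)^{c_0}}$. For large $n$, the three error terms in Proposition~\ref{prop:lower} then sum to at most $e^{-n^{c_0/3}}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:volume}]
The degree is the number of values of $W$ on a generic fiber. By Proposition~\ref{prop:dictionary}, a solution $M$ contributes the values $v^2$ with $v^{n-2}=\delta(M)$. There are $(n-2)/\gcd(n,2)$ of these. Replacing $M$ by $-M$ replaces $v$ by $-v$, so it gives the same values. Since $W^{n-2}=\delta(M)^2$, Proposition~\ref{prop:separate} shows that different pairs $\pm M$ give disjoint sets of values. The total is
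\[
\frac{D_m}{2}\cdot\frac{n-2}{\gcd(n,2)}=\frac{N_n}{\gcd(n,2)}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:real}]
At most one of $M'$ and $-M'$ is positive definite. Hence $R_n\le D_m/2<2^{E-1}$ by Propositions~\ref{prop:dictionary} and~\ref{prop:upper}. Proposition~\ref{prop:euclidean} gives the lower bound. Its open set is Zariski dense in $\C^E$, so Proposition~\ref{prop:separate} applies on a nonempty open subset of it. There, distinct Euclidean solutions have distinct values of $\delta^2=W^{n-2}$, and hence distinct volumes.
\end{proof}

\section{Appendix}

\begin{proof}[Proof of Lemma~\ref{lem:fold}]
Put $r=m-2\ge3$, and let $j,k$ range over $\{3,\dots,m\}$. For a parameter $h$, set
\[
X=\frac{r+1}h,\qquad c=h-2,\qquad Y=2-(r-1)c,\qquad g=Y-c=2(r+1)-rh .
\]
Let $P(h)\in\cL$ have entries
\[
w_{12}=r-X,\quad w_{1j}=w_{2j}=-1,\quad w_{jk}=c,\qquad x_1=x_2=X,\quad x_j=Y,
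\]
and put $M(h)=\sqrt{h/g}\,P(h)$. Up to scale, this is the simplex of \cite{MR} with one squared edge length equal to $h$ and all others equal to $1$. The eigenvalues of $P(h)$ are $0$, $m$, $g/h$, and $g$ with multiplicity $r-1$. The product of the last $n$ of these is $m\,\delta(P(h))$, so $\delta(P(h))=g^r/h$. Along $M(h)$ we obtain
\begin{equation}\label{eq:curve}
\alpha_{12}=\alpha_{1j}=\alpha_{2j}=r,\qquad \alpha_{jk}=h\bigl(2(r-1)-(r-2)h\bigr),\qquad \delta^2=(hg)^{r-1}.
\end{equation}

Now fix $h=h_0=(r-1)/(r-2)$, the critical point of $\alpha_{jk}$. Write $P=P(h_0)$ and $M_*=M(h_0)$. At this value,
\[
c\le0,\quad X\ge2,\quad Y\ge2,\quad Y+c=r-1,\quad (r-1)(r-X)=2,\quad (r-1)(X-Y)=c,
\]
and $c=0$ only for $r=3$. In particular $g>0$. The only critical point of $hg$ is $(r+1)/r\ne h_0$. So by \eqref{eq:curve}, the velocity $\dot M(h_0)$ lies in $\ker d\alpha_{M_*}$, and $\delta^2$ has nonzero derivative along it. This proves (c), and also $\alpha(M_*)\neq0$.

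Define $\lambda$ by
\[
\lambda_{12}=-(r-1)Y,\qquad \lambda_{1j}=\lambda_{2j}=r-1,\qquad \lambda_{jk}=-2 .
\]
Use the off-diagonal entries as coordinates on $\cL$. For any two indices $i\neq i'$,
\[
\frac{\partial Q_\lambda}{\partial w_{ii'}}=-(U_i+U_{i'}+2\lambda_{ii'}w_{ii'}),\qquad\text{where } U_i=\sum_{e\ne i}\lambda_{ie}x_e .
\]
At $P$ we have $U_1=U_2=2Y$ and $U_j=2c$. For the pairs $12$, $1j$ and $jk$, the expression in parentheses is $4Y-4Y$, $2Y+2c-2(r-1)$ and $4c-4c$, respectively. All three vanish, so $P\in\ker Q_\lambda$.

The form $Q_\lambda$ is invariant, and $d\alpha_P$ is equivariant, under the group $\mathfrak S_2\times\mathfrak S_r$ permuting $\{1,2\}$ and $\{3,\dots,m\}$. We may therefore compute both kernels on each isotypic component of $\cL$ separately. For $N\in\cL$, put
\[
d_{ii'}=d\alpha_P(N)_{ii'}=x_iN_{i'i'}+x_{i'}N_{ii}-2w_{ii'}N_{ii'} .
\]
The five components are listed below. Off-diagonal entries of $N$ that are not mentioned are zero, and $(f_j)$ denotes a vector with $\sum f_j=0$.

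\begin{enumerate}
\item The entries $N_{jk}$, $j\neq k$, have zero row sums. This component is present only for $r\ge4$. Here $Q_\lambda(N)=2\sum_{j<k}N_{jk}^2$ and $d_{jk}=-2cN_{jk}$, with $c\ne0$.

\item $N_{1j}=-N_{2j}=f_j$. Here $Q_\lambda(N)=-2(r-1)\sum f_j^2$ and $d_{1j}=2f_j$.

\item $N_{1j}=-N_{2j}=a$. Here $Q_\lambda(N)=r(r-1)(rY-2)a^2$ and $d_{1j}=(2-rY)a$.

\item $N_{1j}=N_{2j}=af_j$ and $N_{jk}=b(f_j+f_k)$. These span two copies of the standard representation of $\mathfrak S_r$. We have $N_{jj}=\zeta f_j$ with $\zeta=-2a-(r-2)b$, and
\begin{gather*}
Q_\lambda(N)=\bigl(\zeta^2-2(r-1)a^2+2(r-2)b^2\bigr)\sum f_j^2,\\
d_{1j}=(X\zeta+2a)f_j,\qquad d_{jk}=(Y\zeta-2cb)(f_j+f_k).
\end{gather*}
The binary form in $(a,b)$ has determinant $-2(r-2)(r^2-r-4)\ne0$. If $X\zeta+2a$ and $Y\zeta-2cb$ both vanish, then $2c(X-1)\zeta=(r-2)Y\zeta$. The signs of the two coefficients force $\zeta=0$, and so $a=b=0$.

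\item The invariants are spanned by $P$ and the plane $N_{12}=a$, $N_{jk}=b$. On this plane,
\begin{gather*}
Q_\lambda(N)=r(r-1)\,b\,\bigl(2(r-1)a-r(r-2)b\bigr),\\
d_{12}=-2ra,\qquad d_{1j}=-Ya-(r-1)Xb .
\end{gather*}
\end{enumerate}
The dimensions add up to $\frac{r(r-3)}2+(r-1)+1+2(r-1)+3=E$. On the first four components, and on the plane in the fifth, $Q_\lambda$ is nondegenerate and $d\alpha_P$ is injective. Hence $\ker Q_\lambda=\C M_*$, which completes (a). It also follows that $\ker d\alpha_{M_*}$ is spanned by $\dot M(h_0)$.

Finally, \eqref{eq:curve} shows that $Q_\lambda(M(h))$ has nonzero second derivative at $h_0$. Since $M_*\in\ker Q_\lambda$, this derivative equals $2Q_\lambda(\dot M(h_0))$. Thus $d\alpha_{M_*}$ has corank one, and the second derivative of $\alpha$ along its kernel is nonzero in its cokernel. The holomorphic Morse lemma with parameters gives (b).
\end{proof}

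\end{document}
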